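\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,amsthm}
\usepackage[noadjust]{cite}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{construction}{Construction}[section]

\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bmc}{\bm{c}}\newcommand{\bmu}{\bm{u}}\newcommand{\bmv}{\bm{v}}
\newcommand{\bmw}{\bm{w}}\newcommand{\bmx}{\bm{x}}\newcommand{\bmy}{\bm{y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\guess}{\mathsf{g}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}

\title{A Short Proof of the Bounds and Constructions for Ordered Composite DNA Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

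\begin{document}
\maketitle

\begin{abstract}
An ordered composite DNA sequence is a $k\times n$ matrix over $\{0,\ldots,q-1\}$ whose columns are nondecreasing and whose rows are read separately. Ye, Li, Lan and Ge bounded the sizes of codes that correct a fixed number of substitutions or deletions in the rows. They also constructed codes for one error in each of $t$ unknown rows. The redundancy of these codes is optimal in its leading term, and is optimal up to an additive constant except for deletions with $t=k$.

We give a short, self-contained proof of this theorem for all $q,k\ge2$. Every upper bound comes from estimating the probability of guessing a uniformly random matrix from a corrupted copy. For deletions this recovers the known leading constant, and for substitutions it gives one formula that implies the known asymptotic bounds. The substitution codes are systematic and reduce to polynomial interpolation. The deletion codes are level sets of a single checksum and need no appended check blocks. All encoders and decoders are deterministic and run in polynomial time.
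\end{abstract}

\section{Introduction}\label{sec_intro}

Synthetic DNA is a dense and durable storage medium \cite{Church,Goldman}, but writing it is expensive. Composite letters \cite{Anavy,Choi} lower the cost by placing a prescribed mixture of bases at each position, so that one synthesis cycle stores more than two bits.

Dollma, Elishco and Yaakobi \cite{DEY} proposed an ordered version of this method, in which a composite sequence is written as $k$ labeled strands. Over a $q$-ary base alphabet, the strands are the rows of a $k\times n$ matrix with nondecreasing columns, and there are $Q=\binom{k+q-1}{k}$ possible columns. Errors strike the rows separately. Codes against substitutions are called composite-error correcting codes (CECCs), and codes against deletions are called composite-deletion correcting codes (CDCCs). A prefix $(e_1,\ldots,e_k)$ gives the number of errors in each row, and the prefix $t$-$(1,\ldots,1)$ means one error in each of $t$ unknown rows.

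The results of \cite{DEY} concern $q=2$. Ye, Li, Lan and Ge \cite{YLLG} treated all alphabets and resolutions, and their main results can be collected as follows.

\begin{theorem}[\cite{YLLG}]\label{thm_main}
Fix $q,k\ge2$, $1\le t\le k$ and integers $e_1,\ldots,e_k\ge0$. Put $E=\sum_ie_i$, $e_0=\min_ie_i$ and $R=E-ke_0$. As $n\to\infty$, the following hold.
\begin{enumerate}[$(i)$]
\item Every $(e_1,\ldots,e_k)$-CECC has redundancy at least $E\log_Qn-O(1)$.
\item There is a systematic $t$-$(1,\ldots,1)$-CECC with redundancy $t\log_Qn+O(1)$.
\item Every $(e_1,\ldots,e_k)$-CDCC has redundancy at least $e_0\log_Qn+R\log_Q\ln n-O(1)$.
\item There is a $t$-$(1,\ldots,1)$-CDCC with redundancy at most $t\log_Q\ln n+O(1)$ if $t<k$, and at most $\log_Qn+(k-1)\log_Q\ln n+O(1)$ if $t=k$.
\end{enumerate}
The codes in $(ii)$ and $(iv)$ have explicit encoders and decoders.
\end{theorem}

In \cite{YLLG}, parts $(i)$ and $(iii)$ are proved as bounds on the code size with explicit leading constants, and they are carried over to the remaining error models. We know of no other proof of Theorem~\ref{thm_main}.

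\subsection{Our Contributions}

We prove Theorem~\ref{thm_main} in all six error models of \cite{YLLG}, with leading constants at least as good as the original ones. Beyond elementary algebra, we use only Hoeffding's inequality and Bertrand's postulate.

\subsubsection{\textbf{Upper Bounds}}
The fraction of all words that belong to a code is at most the probability of guessing a uniform word from a corrupted copy. For substitutions, a single expectation then replaces the families of special letters and the case distinctions of \cite[Section~III]{YLLG}. For deletions, guessing probabilities multiply over independent segments, so it suffices to analyze one deletion in one segment. This removes the partition of the code and its embedding into a product channel in \cite[Section~V]{YLLG}.

The key idea of deleting inside a block in which only one row varies is from \cite{YLLG}, and the counting of runs is Levenshtein's \cite{Lev}. The guessing bound is a probabilistic form of the fractional covering bound \cite{KK,CK}. Guessers with side information have also been used to bound deletion codes in \cite{KD}.

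\subsubsection{\textbf{Constructions}}
Our substitution code streamlines \cite[Construction~IV.2]{YLLG} and keeps its $t$ parity-protected check blocks. Each error erases at most one symbol of a Reed--Solomon codeword, and one argument covers every $q$ and $t$.

For deletions, we keep two ideas of \cite{YLLG}: frequent markers let an intact row locate the deletions in the other rows, and a shifted Varshamov--Tenengolts (VT) checksum \cite{SWGY,NCS} then corrects them. We prove the needed property of the checksum by inserting one number into a sorted list. Rather than append the checks to the word, we fix their values. This eliminates the separators, the analysis of deletions among the checks, and the second layer of coding for $t=k$. Fixing linear combinations of row checksums is the tensor product method of Wolf \cite{Wolf}, which Abboud and Yaakobi \cite{AY} combine with shifted VT codes for the related sum channel. Encoding is done by Cover's enumerative method \cite{Cover}, which \cite{YLLG} applies to the marker constraint alone.

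We do not revisit the supplementary results of \cite{YLLG}, namely the finite-length refinements for substitutions, the encoder for a binary code of \cite{DEY}, and the code equivalences.

Section~\ref{sec_pre} fixes the models and proves the guessing bound. Sections~\ref{sec_subbound}--\ref{sec_delcons} prove parts $(i)$--$(iv)$ of Theorem~\ref{thm_main}, in that order, and Section~\ref{sec_concl} concludes.

\section{Preliminary}\label{sec_pre}

\subsection{Sequences and Error Models}

Write $[n]=\{1,\ldots,n\}$ and $\Sigma_q=\{0,\ldots,q-1\}$. Let $\Phi$ be the set of nondecreasing columns in $\Sigma_q^k$, called \emph{letters}, so that $|\Phi|=Q>q$. A word $\bmx\in\Phi^n$ is a $k\times n$ matrix. Its $i$-th row is $\bmx_i$, and the $j$-th entry of a sequence $\bmu$ is $\bmu[j]$. We write $\cD_s(\bmu)$ for the set of sequences obtained from $\bmu$ by $s$ deletions. The \emph{redundancy} of a code $\cC\subseteq\Phi^n$ is $\log_Q(Q^n/|\cC|)$. The parameters $q$, $k$ and all error counts are fixed as $n\to\infty$.

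The decoder receives every row together with its index. The six models are the following, where ``$e$ errors'' means at most $e$ substitutions for a CECC and exactly $e$ deletions for a CDCC.
\begin{itemize}
\item An $(e_1,\ldots,e_k)$-code corrects $e_i$ errors in row $i$, for all $i$ simultaneously.
\item An $e$-code corrects $e$ errors in total.
\item A $t$-$(e_1,\ldots,e_t)$-code corrects $e_1,\ldots,e_t$ errors in any rows $j_1<\cdots<j_t$, respectively, when the other rows are intact.
\end{itemize}
An $e$-code is an $(e_1,\ldots,e_k)$-code whenever $\sum_ie_i=e$. A $t$-$(e_1,\ldots,e_t)$-code is an $(e_1,\ldots,e_t,0,\ldots,0)$-code.

\subsection{A Guessing Bound}

For random variables $X,Y$ with finitely many values, the best probability of guessing $X$ from $Y$ is
\[
 \guess(X\mid Y)=\max_{\varphi}\Pr[\varphi(Y)=X]=\sum_y\max_x\Pr[X=x,\,Y=y].
\]

\begin{lemma}\label{lem_guess}
Let $X$ be uniform on a finite set $\cX$.
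\begin{enumerate}[$(a)$]
\item If some function of $Y$ equals $X$ whenever $X$ lies in $\cC\subseteq\cX$, then $|\cC|/|\cX|\le\guess(X\mid Y)$.
\item For independent pairs $(X_j,Y_j)$, we have $\guess\bigl((X_j)_j\mid(Y_j)_j\bigr)=\prod_j\guess(X_j\mid Y_j)$.
\item Suppose that, given $X=x$, the variable $Y$ is uniform on a nonempty set $\cB(x)\subseteq\cY$. Then for every $D>0$,
\[
 \guess(X\mid Y)\le\Pr\bigl[|\cB(X)|<D\bigr]+\frac{|\cY|}{D|\cX|}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In $(a)$, the function is a guess that succeeds with probability at least $\Pr[X\in\cC]$. In $(b)$, the sum of maxima factors. For $(c)$, fix a guess $\varphi$. For each $y\in\cY$, the event that $Y=y$, $X=\varphi(y)$ and $|\cB(X)|\ge D$ has probability at most $1/(D|\cX|)$. Sum over $y$.
\end{IEEEproof}

We use Hoeffding's inequality \cite{Hoeffding} in the following form. If $S$ is a sum of $N$ independent random variables with values in $[0,b]$, then
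\begin{equation}\label{eq_hoeff}
 \Pr\bigl[S\le\mathbb{E}S-N^{2/3}\bigr]\le\exp\bigl(-2N^{1/3}/b^2\bigr).
\end{equation}
For fixed $b$, the right side decays faster than every power of $N$.

\section{Upper Bounds on CECCs}\label{sec_subbound}

\begin{theorem}\label{thm_subbound}
Let $\mu=2(q-1)/(k+1)$ and $E=\sum_ie_i$. An $(e_1,\ldots,e_k)$-CECC $\cC$ and an $e$-CECC $\cC'$ of length $n$ satisfy
\[
 |\cC|\le(1+o(1))\frac{Q^n\prod_ie_i!}{(\mu n)^E},\qquad
 |\cC'|\le(1+o(1))\frac{Q^n\,e!}{(k\mu n)^e}.
\]
\end{theorem}
\begin{IEEEproof}
Call a substitution \emph{valid} if its column remains nondecreasing. A letter $(a_1,\ldots,a_k)$ has $a_{i+1}-a_{i-1}$ valid substitutions in row $i$, where $a_0=0$ and $a_{k+1}=q-1$. For a uniform letter, the $k+1$ gaps $a_{i+1}-a_i$ are uniform among all nonnegative integer tuples with sum $q-1$. By symmetry each gap has mean $(q-1)/(k+1)$, so $a_{i+1}-a_{i-1}$ has mean $\mu$.

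Let $X$ be uniform on $\Phi^n$. By \eqref{eq_hoeff}, every row of $X$ has at least $\mu n-n^{2/3}$ valid substitutions, except with a probability smaller than every power of $1/n$. In such a word, pick $e_i$ valid substitutions in row $i$ for each $i$, one at a time and all in different columns. Earlier picks exclude only $O(1)$ choices. The resulting word determines the picks up to their order within each row, so we obtain at least
\[
 D=(1-o(1))\frac{(\mu n)^E}{\prod_ie_i!}
\]
words of $\Phi^n$. Let $Y$ be uniform among the words of $\Phi^n$ that the channel can produce from $X$. Parts $(a)$ and $(c)$ of Lemma~\ref{lem_guess}, with $\cX=\cY=\Phi^n$, give $|\cC|/Q^n\le(1+o(1))/D$.

For $\cC'$, pick the $e$ substitutions from all rows together. The same argument applies with $D=(1-o(1))(k\mu n)^e/e!$.
\end{IEEEproof}

This proves Theorem~\ref{thm_main}$(i)$. It also bounds $t$-$(e_1,\ldots,e_t)$-CECCs, by taking $e_i=0$ for $i>t$.

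\begin{remark}
Theorem~\ref{thm_subbound} implies the asymptotic bounds of \cite[Section~III]{YLLG}. For $(e_1,\ldots,e_k)$-CECCs, those bounds have $(Q\mu)^E$ replaced by a product of $E$ factors, each at most $2\binom qm$ for some $2\le m\le k$. For every such $m$,
\[
 Q\mu=2\binom{k+q-1}{k+1}\ge2\binom{m+q-1}{m+1}\ge2\binom{q+1}{m+1}\ge2\binom qm.
\]
For $e$-CECCs, the factor $n_0(q-1+\ell)$ in \cite[Theorem~III.1]{YLLG} counts some of the pairs formed by a letter and a valid substitution in it, whereas $kQ\mu$ counts all of them.
\end{remark}

\section{Constructions of CECCs}\label{sec_subcons}

For a block of letters, its \emph{guard} consists of $k$ constant columns. The $i$-th of them is filled with the sum of row $i$ of the block modulo $q$.

\begin{construction}\label{con_sub}
Let $1\le t\le k$ and $m\ge1$, and let $p>\max\{2(q-1)m,\,k+t\}$ be a prime. For a message $\bmw\in\Phi^m$, let $f$ be the polynomial over $\F_p$ of degree less than $k$ with
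\[
 f(i)=\sum_{j=1}^mj\,\bmw_i[j]\qquad(i\in[k]).
\]
For $r\in[t]$, write $f(k+r)$ in base $Q$ as a block $\bmc^{(r)}$ of $\lceil\log_Qp\rceil$ letters. The codeword is $\bmw\,\bmc^{(1)}\cdots\bmc^{(t)}$ with each of these $t+1$ blocks followed by its guard.
\end{construction}

\begin{theorem}\label{thm_subcons}
Construction~\ref{con_sub} gives a systematic $t$-$(1,\ldots,1)$-CECC with redundancy $t\lceil\log_Qp\rceil+k(t+1)$.
\end{theorem}
\begin{IEEEproof}
Only the decoding needs proof. Say that row $i$ of a received block \emph{passes} if its sum modulo $q$ equals the $i$-th entry of the $i$-th guard column. A row of the codeword contains at most one error, so a passing row of a block is correct. A failing row contains an error in that block or in its guard.

A passing row $i$ of the message block supplies $f(i)$. A check block all of whose rows pass supplies $f(k+r)$. Each of the at most $t$ errors withholds at most one of these $k+t$ values. At least $k$ values remain, and they determine $f$.

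Let $\bmy$ be the received row $i$ of the message block, and suppose that it fails. Let $\Delta$ be the representative of $\sum_jj\bmy[j]-f(i)$ modulo $p$ in $(-p/2,p/2)$. If the error is in the guard, then $\Delta=0$ and $\bmy=\bmw_i$. Otherwise some entry $j$ was changed by an amount $\delta$ with $0<|\delta|<q$, and $\Delta=j\delta\ne0$ because $|j\delta|<p/2$. The guard then gives $\delta\bmod q$, and $\Delta$ gives the sign of $\delta$. This determines $\delta$ and $j=\Delta/\delta$.
\end{IEEEproof}

For a prescribed large length $n$, take the least prime $p>2(q-1)n$ and let $m=n-t\lceil\log_Qp\rceil-k(t+1)$. Bertrand's postulate gives $p=\Theta(n)$, which proves Theorem~\ref{thm_main}$(ii)$.

\section{Bounds on CDCCs}\label{sec_delbound}

\subsection{Auxiliary Results}

Let $X$ be a uniform sequence of length $L$ over an alphabet of size $a\ge2$. Define $\gamma(a,L,s)$ as the least value of $\guess(X\mid Y)$ over all randomized ways of choosing $Y\in\cD_s(X)$. The minimum exists by compactness. The next lemma is Levenshtein's argument \cite{Lev} in this notation.

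\begin{lemma}\label{lem_lev}
For fixed $a\ge2$ and $s\ge0$, as $L\to\infty$,
\[
 \gamma(a,L,s)\le(1+o(1))\frac{s!}{((a-1)L)^s}.
\]
\end{lemma}
\begin{IEEEproof}
In a sequence with $r\ge s$ runs, choose $s$ pairwise nonadjacent runs and shorten each by one symbol. The $\binom{r-s+1}{s}$ choices give distinct results. Indeed, consider the first run on which two choices disagree. It is not the last run, since both choices have size $s$. The choice that shortens it keeps the next run whole, so the two results differ at the position where the unshortened run ends.

The number of runs of $X$ is one plus a sum of $L-1$ independent indicators of mean $1-1/a$. By \eqref{eq_hoeff}, with probability $1-o(L^{-s})$ we have $|\cD_s(X)|\ge D$ for some $D=(1-o(1))((1-1/a)L)^s/s!$. Choose $Y$ uniformly in $\cD_s(X)$ and apply Lemma~\ref{lem_guess}$(c)$ with $|\cY|/|\cX|=a^{-s}$.
\end{IEEEproof}

\subsection{Bounds on \texorpdfstring{$(e_1,\ldots,e_k)$}{(e1,...,ek)}-CDCCs}

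Recall that $e_0=\min_ie_i$ and $R=\sum_i(e_i-e_0)$.

\begin{theorem}\label{thm_delbound}
Let $\cC\subseteq\Phi^n$ be an $(e_1,\ldots,e_k)$-CDCC. For integers $1\le L\le h$ with $m=n-Rh\ge e_0$, put $z=(1-(q/Q)^L)^{\lfloor h/L\rfloor}$. Then
\begin{equation}\label{eq_finite}
 |\cC|\le Q^n\,\gamma(Q,m,e_0)\,\bigl(z+(1-z)\gamma(q,L,1)\bigr)^R.
\end{equation}
Consequently,
\begin{equation}\label{eq_asym}
 |\cC|\le(1+o(1))\frac{e_0!}{(Q-1)^{e_0}}
 \left(\frac{\ln(Q/q)}{q-1}\right)^R\frac{Q^n}{n^{e_0}(\ln n)^R}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Cut a uniform word $X\in\Phi^n$ into one segment of $m$ columns and $R$ segments of $h$ columns. Assign $e_i-e_0$ of the latter segments to row $i$. We give the guesser one report per segment, generated independently.

From the first segment, delete $e_0$ whole columns in the way that attains $\gamma(Q,m,e_0)$, and report the result.

In a segment assigned to row $i$, fix $\lfloor h/L\rfloor$ disjoint blocks of $L$ consecutive columns. Call a block \emph{free} if its rows above row $i$ are all $0$ and its rows below row $i$ are all $q-1$. Row $i$ of a free block can be any sequence in $\Sigma_q^L$, so a block is free with probability $(q/Q)^L$. With probability $z$ no block is free, and we report the whole segment. Otherwise we report the position of the first free block, all columns of the segment outside it, and row $i$ of the block after one deletion, made in the way that attains $\gamma(q,L,1)$. Given that position and those columns, row $i$ of the block is uniform on $\Sigma_q^L$. The guessing probability of this segment is therefore $z+(1-z)\gamma(q,L,1)$.

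In either case, the report determines a copy of the segment with one deletion in row $i$ and none elsewhere. (In the first case, drop the last symbol of row $i$.) Joining the segments gives a copy of $X$ with exactly $e_i$ deletions in every row $i$. Hence the reports determine $X$ whenever $X\in\cC$, and parts $(a)$ and $(b)$ of Lemma~\ref{lem_guess} give \eqref{eq_finite}.

For \eqref{eq_asym}, let $c=\ln(Q/q)>0$ and take
\[
 h=\left\lfloor\frac n{\ln n}\right\rfloor,\qquad
 L=\left\lfloor\frac{\ln n-3\ln\ln n}{c}\right\rfloor.
\]
Then $m\sim n$, $L\sim(\ln n)/c$, $\lfloor h/L\rfloor\sim cn/(\ln n)^2$ and $(q/Q)^L\ge(\ln n)^3/n$. Thus $z\le n^{-c+o(1)}=o(1/L)$. Now apply Lemma~\ref{lem_lev} to $\gamma(Q,m,e_0)$ and $\gamma(q,L,1)$.
\end{IEEEproof}

Inequality \eqref{eq_asym} is \cite[Theorem~V.2]{YLLG}, and it proves Theorem~\ref{thm_main}$(iii)$.

\begin{remark}
Inequality \eqref{eq_finite} also implies the finite-length bound \cite[Theorem~V.1]{YLLG}. Let $w\ge0$ be a weight on sequences of length $L-s$, of total weight $U$, that gives every set $\cD_s(x)$ weight at least $1$. Choosing $Y\in\cD_s(X)$ in proportion to $w$ gives $\Pr[Y=y\mid X=x]\le w(y)$, so $\gamma(a,L,s)\le U/a^L$. Now put $G=(1-z)^R$ and $\alpha=\gamma(Q,m,e_0)\gamma(q,L,1)^R$. Expanding the power in \eqref{eq_finite} and using $\gamma\le1$ yields $|\cC|\le Q^n(G\alpha+1-G)$.
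\end{remark}

\subsection{Bounds in the Other Deletion Models}

\begin{corollary}
An $e$-CDCC with $e=ks+r$ and $0\le r<k$ satisfies \eqref{eq_asym} with $e_0=s$ and $R=r$. A $t$-$(e_1,\ldots,e_t)$-CDCC satisfies \eqref{eq_asym} for the tuple $(e_1,\ldots,e_t,0,\ldots,0)$. In particular, a $t$-$(1,\ldots,1)$-CDCC has redundancy at least $t\log_Q\ln n-O(1)$ if $t<k$, and at least $\log_Qn-O(1)$ if $t=k$.
\end{corollary}
\begin{IEEEproof}
Use the inclusions between the models from Section~\ref{sec_pre}. For an $e$-CDCC, assign $s+1$ deletions to each of $r$ rows and $s$ to each of the others.
\end{IEEEproof}

\section{Constructions of CDCCs}\label{sec_delcons}

\subsection{Locating Deletions}

Put $P=2\lceil Q^2\ln(2n)\rceil$. Consider a matrix with $n$ nondecreasing columns and any number of rows. A position $j\in[n-1]$ is a \emph{marker} if every entry of column $j$ is smaller than every entry of column $j+1$. The matrix is \emph{marked} if any $P$ consecutive positions of $[n-1]$ include a marker. A marked matrix stays marked when rows are removed. The next two lemmas are variants of \cite[Lemmas~VI.1 and~VI.2]{YLLG}.

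\begin{lemma}\label{lem_half}
At least half of the words in $\Phi^n$ are marked.
\end{lemma}
\begin{IEEEproof}
Among $P$ consecutive positions, take every second one. These involve $P/2$ disjoint pairs of columns. In a uniform word, each pair is the all-$0$ column followed by the all-$1$ column with probability $Q^{-2}$. So the $P$ positions contain no marker with probability at most $\exp(-P/(2Q^2))\le1/(2n)$. There are fewer than $n$ such intervals.
\end{IEEEproof}

Write $\bmu^{\setminus d}$ for $\bmu$ with its $d$-th entry deleted, and $(\bmu;\bmv)$ for the matrix with first row $\bmu$ and second row $\bmv$.

\begin{lemma}\label{lem_locate}
Suppose that $(\bmu;\bmv)$ and $(\bmu';\bmv)$ are both marked, or that $(\bmv;\bmu)$ and $(\bmv;\bmu')$ are both marked. If $\bmu^{\setminus d}=(\bmu')^{\setminus d'}$, then $|d-d'|<P$.
\end{lemma}
\begin{IEEEproof}
We may assume $d\le d'$. For $d\le j<d'$ we have $\bmu[j+1]=\bmu'[j]$. In the first case $\bmu[j+1]=\bmu'[j]\le\bmv[j]$, so $j$ is not a marker of $(\bmu;\bmv)$. In the second case $\bmv[j+1]\le\bmu[j+1]=\bmu'[j]$, so $j$ is not a marker of $(\bmv;\bmu')$. Either way, a marked matrix has $d'-d$ consecutive positions without a marker.
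\end{IEEEproof}

\subsection{Correcting a Located Deletion}

For $\bmu\in\Sigma_q^n$, set $\bmu[0]=\bmu[n+1]=0$. The \emph{lift} of $\bmu$ is the integer list $U=(U_0,\ldots,U_{n+1})$ determined by
\[
 U_0=0,\qquad U_j\equiv\bmu[j]\pmod q,\qquad 0\le U_j-U_{j-1}<q.
\]
For $\ell\ge1$, define
\[
 \sH_\ell(\bmu)=\Bigl(\textstyle\sum_jU_j\bmod(q\ell+1),\ \ U_{n+1}\bmod2q\Bigr).
\]
This is a form of the differential shifted VT checksum of Nguyen, Cai and Siegel \cite{NCS}. Since $q$ divides $U_{n+1}$, it takes at most $2q\ell+2$ values, which we number $0,\ldots,2q\ell+1$.

\begin{lemma}\label{lem_vt}
If $\sH_\ell(\bmu)=\sH_\ell(\bmu')$ and $\bmu^{\setminus d}=(\bmu')^{\setminus d'}$ with $|d-d'|<\ell$, then $\bmu=\bmu'$.
\end{lemma}
\begin{IEEEproof}
Let $U$, $U'$ and $Y=(Y_0,\ldots,Y_n)$ be the lifts of $\bmu$, $\bmu'$ and the common subsequence. The deletion replaces two adjacent increments of $U$ by their sum modulo $q$. So for some $\varepsilon\in\{0,1\}$,
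\[
 U_j=Y_j\quad(j<d),\qquad U_{j+1}=Y_j+\varepsilon q\quad(d\le j\le n).
\]
Since $U_{n+1}\equiv U'_{n+1}\pmod{2q}$, the same $\varepsilon$ occurs for $U'$.

Subtract $\varepsilon qj$ from entry $j$ of $U$, $U'$ and $Y$, and call the new lists $V$, $V'$ and $W$. All three are nondecreasing if $\varepsilon=0$ and decreasing if $\varepsilon=1$, with steps of size at most $q$. The displayed equations say that $V$ is $W$ with the entry $V_d$ inserted between $W_{d-1}$ and $W_d$. Likewise, $V'$ is $W$ with $V'_{d'}$ inserted between $W_{d'-1}$ and $W_{d'}$. Hence
\[
 |V_d-V'_{d'}|\le q(|d-d'|+1)\le q\ell,\qquad
 V_d-V'_{d'}=\sum_jU_j-\sum_jU'_j\equiv0\pmod{q\ell+1}.
\]
The inserted entries are therefore equal. Both lists are sorted in the same direction, so $V=V'$. Reducing modulo $q$ gives $\bmu=\bmu'$.
\end{IEEEproof}

\subsection{\texorpdfstring{$t$-$(1,\ldots,1)$}{t-(1,...,1)}-CDCCs}

\begin{construction}\label{con_del}
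Let $p$ be the least prime greater than $\max\{2qP+2,k\}$. For $\bmx\in\Phi^n$, define
\[
 \sS(\bmx)=
 \begin{cases}
  \Bigl(\sum_{i=1}^ki^{\,r}\,\sH_P(\bmx_i)\bmod p\Bigr)_{0\le r<t},&t<k,\\[6pt]
  \bigl(\sH_n(\bmx_1),\sH_P(\bmx_2),\ldots,\sH_P(\bmx_k)\bigr),&t=k.
 \end{cases}
\]
Group the marked words of $\Phi^n$ by their value of $\sS$. Let $\cC$ be the largest group, with ties broken by the lexicographic order of the values.
\end{construction}

\begin{theorem}\label{thm_delcons}
The code $\cC$ is a $t$-$(1,\ldots,1)$-CDCC. Its redundancy is at most $t\log_Q\ln n+O(1)$ if $t<k$, and at most $\log_Qn+(k-1)\log_Q\ln n+O(1)$ if $t=k$. It can be constructed, encoded and decoded deterministically in time polynomial in $n$.
\end{theorem}
\begin{IEEEproof}
\emph{Size.} The map $\sS$ takes at most $p^t$ values if $t<k$, and at most $(2qn+2)(2qP+2)^{k-1}$ values if $t=k$. Both $P$ and $p$ are $O(\ln n)$, so Lemma~\ref{lem_half} gives the stated redundancy.

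\emph{Decoding.} Let $\bmx\in\cC$ be sent. The received lengths identify the damaged rows. We first obtain one row $\bmv$ of $\bmx$, together with $\sH_P$ of every other damaged row.
\begin{itemize}
\item If $t<k$, let $\bmv$ be an intact row. Subtracting the contribution of the intact rows from $\sS(\bmx)$ leaves a Vandermonde system over $\F_p$ for the checksums of the damaged rows. There are at most $t$ of them, so the solution is unique.
\item If $t=k$, let $\bmv=\bmx_1$. By Lemma~\ref{lem_vt} with $\ell=n$, it is the only sequence with the prescribed value of $\sH_n$ that arises from the first received row by one insertion. The other checksums are entries of $\sS(\bmx)$.
\end{itemize}
For each remaining damaged row $i$, try all $qn$ insertions. Accept a candidate $\bmu$ if $\sH_P(\bmu)=\sH_P(\bmx_i)$ and if $\bmu$ and $\bmv$, stacked in the order of their row indices, form a marked matrix. The true row is accepted, and Lemmas~\ref{lem_locate} and~\ref{lem_vt} show that no other sequence is.

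\emph{Encoding.} Read a word column by column while keeping the following state.
\begin{itemize}
\item For each row, keep the current lift entry modulo $2q(qP+1)$ and the running sum of the lift modulo $qP+1$. When $t=k$, use $n$ in place of $P$ for the first row. These residues also determine the last column read.
\item Keep the number of positions since the last marker, frozen once it reaches $P$.
\end{itemize}
The state and the next column determine the next state. The final state determines $\sS(\bmx)$ and whether $\bmx$ is marked. Words thus correspond to paths in a graph with $n+1$ layers and polynomially many states per layer. Counting paths forward gives the size of every group and so identifies $\cC$. Counting paths backward gives the number $N(\bmw)$ of codewords with any given prefix $\bmw$, which depends only on the length and the state of $\bmw$.

To encode an integer $0\le b<|\cC|$, start with the empty prefix $\bmw$. Go through the letters $\sigma$ in a fixed order, subtracting $N(\bmw\sigma)$ from $b$ as long as $b\ge N(\bmw\sigma)$. Append the first letter for which this fails, and repeat. The identity $N(\bmw)=\sum_\sigma N(\bmw\sigma)$ preserves $0\le b<N(\bmw)$, so after $n$ rounds $\bmw\in\cC$ and $b=0$. The subtracted amounts can be recomputed from the codeword, and their sum is the message.
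\end{IEEEproof}

Restricting the messages to words of $\lfloor\log_Q|\cC|\rfloor$ letters adds less than $1$ to the redundancy. This proves Theorem~\ref{thm_main}$(iv)$.

\begin{remark}
Up to polylogarithmic factors, a layer has $O(1)$ states if $t<k$ and $O(n^2)$ states if $t=k$. Up to such factors, the path counts therefore cost $O(n^2)$ and $O(n^4)$ bit operations, respectively. For $t=k$, the more elaborate encoder of \cite{YLLG} is faster.
\end{remark}

\section{Conclusion}\label{sec_concl}

One guessing inequality yields the upper bounds in all six models, interpolation yields the systematic substitution codes, and one checksum on marked words yields the deletion codes. For $(1,\ldots,1)$-CDCCs, the gap of $(k-1)\log_Q\ln n$ between the construction and the lower bound, raised in \cite{YLLG}, is left open here.

\end{document}
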